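\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathfrak{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\ric}{Ric}

\begin{document}

\title[Breakdown Criteria via Energy Estimates]{An Elementary Proof of the Breakdown Criterion for Nonvacuum Einstein Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A.~Shao, extending a vacuum theorem of S.~Klainerman and I.~Rodnianski, proved that a CMC foliated Einstein-scalar or Einstein-Maxwell spacetime can be continued as long as the second fundamental form, the gradient of the logarithm of the lapse, and the matter field stay bounded.
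We give a short proof of this theorem by energy estimates.
The main step is one integration by parts over a time slab, which bounds the spacetime $L^4$-norm of the curvature by the energy of its first derivative.
Null cones, parametrices, and Littlewood-Paley theory are not used.
\end{abstract}

\maketitle

\section{Introduction}

A breakdown criterion for an evolution equation answers the following question:
\begin{itemize}
\item[] {\it Which quantities must become unbounded if a smooth solution ceases to exist at a finite time?}
\end{itemize}
For the Einstein-scalar (E-S) and Einstein-Maxwell (E-M) equations in the constant mean curvature (CMC) gauge, an answer was given by Shao \cite{shao, shao:thesis}.
The purpose of this paper is to prove the same theorem by much more elementary means.

\subsection{Classical Results}

For an equation such as $\Box \phi = (\partial_t \phi)^2$ on $\mathbb{R}^{1+3}$, regularity persists as long as $\partial \phi$ is bounded.
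The reason is that the products which appear in the differentiated equation are linear in the highest energy, by interpolation.
The simplest instance is the Gagliardo-Nirenberg inequality \cite{nir}
\begin{equation}\label{eq.gn}
\int |\partial W|^4 \lesssim \| W \|_{L^\infty}^2 \int |\partial^2 W|^2 ,
\end{equation}
which follows from an integration by parts.
A different method, used by Eardley and Moncrief \cite{em} for the Yang-Mills equations, is to estimate the solution pointwise through a representation formula on light cones.

\subsection{Results in General Relativity}

Anderson \cite{and} showed that a vacuum CMC foliation continues while the spacetime curvature $R$ is bounded.
Klainerman and Rodnianski \cite{kr} replaced this hypothesis by bounds on the second fundamental form $k$ and on $\nabla \log n$, where $n$ is the lapse.
Their proof follows the second method above.
It bounds $R$ pointwise using a Kirchhoff-Sobolev parametrix \cite{kr:ksp}, and for this it must control the geometry of null cones by the curvature flux \cite{kr:cg, kr:rin}.
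Within the same framework, Parlongue \cite{parl} and Wang \cite{wang} obtained criteria which are integrated in time.
Vazquez and Mondal \cite{vm} treated the vacuum criterion with Friedlander's parametrix, again relying on null injectivity radius bounds.

\subsection{Nonvacuum Spacetimes}

Shao's theorem can be summarized as follows.
The full statement is Theorem \ref{thm.main}.

\begin{theorem}\label{thm.intro}
Let an E-S or E-M spacetime be foliated by compact Cauchy hypersurfaces of constant mean curvature $t \in (t_0, t_1)$, where $t_1 < 0$.
Let $\F$ be the differential of the scalar field or the Maxwell $2$-form, respectively.
If $k$, $\nabla \log n$, and $\F$ are uniformly bounded, then the solution and its CMC foliation extend past $t_1$.
\end{theorem}

The proof in \cite{shao, shao:thesis} redevelops the null cone theory in the presence of matter, and in the E-M case it also needs a more general parametrix.
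We show that the first method, interpolation, is enough.

The energy estimate for $DR$ produces the spacetime integral of $|R|^4$.
In \cite{kr, shao}, this term is estimated through $\| R \|_{L^\infty}$.
To apply \eqref{eq.gn} instead, one has to write $R$ as the derivative of something bounded.
The Christoffel symbols will not do, since the hypotheses control only some of them.
However, if $T$ is the unit normal to the foliation, then $DT$ is bounded, and
\[
R_{\alpha\beta\gamma\delta} T^\delta = D_\alpha (D_\beta T_\gamma) - D_\beta (D_\alpha T_\gamma) .
\]
In dimension $1+3$, these components and the Ricci curvature, which is bounded, determine all of $R$.
Since time derivatives occur on the right, we integrate by parts over a time slab.
The boundary term is only cubic in $R$ and can be absorbed.
The outcome is
\[
\int_{\text{slab}} |R|^4 \lesssim 1 + \int_{\text{slab}} \left( |DR|^2 + |R|^2 \right) ,
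\]
which makes the energy inequality linear.

This estimate (Proposition \ref{prop.l4}) and its use here are the contribution of the paper.
The remaining ingredients are known.
The a priori bounds, the wave equations, and the tensorial energy inequality are as in \cite{kr, shao} (for the last, see also \cite{cs}), and we reprove them.
Inequality \eqref{eq.gn} on a single timeslice is recorded in \cite[Sec.~2]{kr}.
The final step combines Simons' identity \cite{sim}, Bernstein's maximum principle technique, a convergence argument of Hamilton \cite[Sec.~14]{ham}, and the usual perturbative construction of CMC slices \cite{mt}.

Two other works are related.
Chen \cite{chen} obtained local $W^{1,p}$-estimates for four-dimensional spacetimes from bounds on the Ricci curvature and on the deformation tensor of a timelike vector field.
For the Ricci flow, Kotschwar, Munteanu, and Wang \cite{kmw} passed from Ricci bounds to full curvature bounds by integral estimates, in a spirit similar to ours.

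\subsection{Extensions and Open Problems}

Taking $\F = 0$ gives the compact CMC case of the theorem of \cite{kr}.
Our bounds on the spacetime curvature use the CMC condition only to bound $n$ and $n^{-1}$.
On the other hand, we use boundedness in time, and we do not recover the integrated vacuum criteria of \cite{parl, wang}.
It would be interesting to know whether they admit a similar proof.

\section{Tensorial Notations}

\subsection{Tensor Fields}

All manifolds and fields are smooth unless stated otherwise.
A spacetime $(M, g)$ is a connected, oriented, and time-oriented Lorentzian manifold of dimension $1+3$.
We write $D$ for its connection, $\Box = D^\alpha D_\alpha$, and $R$ for its Riemann tensor, with the conventions
\[
(D_\alpha D_\beta - D_\beta D_\alpha) X_\gamma = R_{\alpha\beta\gamma\delta} X^\delta , \qquad \ric_{\beta\delta} = g^{\alpha\gamma} R_{\alpha\beta\gamma\delta} .
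\]
Greek indices range over $0, \dots, 3$, and Latin tensor indices over $1, 2, 3$.

The symbol $A * B$ denotes a linear combination, with universal coefficients, of tensors formed from $A \otimes B$ by permutations of indices, metric contractions, and products with the metric.
The Ricci identity gives $\Box DU = D \Box U + R * DU + DR * U$ for any tensor field $U$.
By induction,
\begin{equation}\label{eq.comm}
\Box D^j U = D^j \Box U + \sum_{a + b = j} D^a R * D^b U .
\end{equation}
The same formula holds for the Laplacian of a Riemannian manifold.

\subsection{The Einstein Equations}

We consider triples $(M, g, \Phi)$ of two kinds.
\begin{itemize}
\item {\it Scalar field:} $\Phi = \phi$ is a function, $\F = D\phi$, and
\[
\Box \phi = 0 , \qquad \ric_{\alpha\beta} = D_\alpha \phi \, D_\beta \phi .
\]
\item {\it Maxwell field:} $\Phi = \F = F$ is a $2$-form, and
\[
dF = 0 , \qquad d {\star F} = 0 , \qquad \ric_{\alpha\beta} = F_{\alpha\mu} F_\beta{}^\mu - \tfrac14 g_{\alpha\beta} F^{\mu\nu} F_{\mu\nu} .
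\]
\end{itemize}
In both cases, $\F$ is a closed and divergence-free differential form, and $\ric = \F * \F$.
The energy-momentum tensor $Q = \ric - \frac12 (\tr_g \ric) g$ is regarded as a quadratic expression in $\F$.

\section{The CMC Breakdown and Cauchy Problems}

\subsection{Time Foliations}

A \emph{time function} is a function $t$ with past timelike gradient whose nonempty level sets $\Sigma_\tau = \{ t = \tau \}$ are Cauchy hypersurfaces.
Its lapse, future unit normal, and second fundamental form are
\[
n = |g(\grad t, \grad t)|^{-1/2} , \qquad T = -n \grad t , \qquad k(X, Y) = -g(D_X T, Y) ,
\]
where $X, Y$ are tangent to the slices.
We write $\gamma$, $\nabla$, $\Delta$, $\RR$ for the metric, connection, Laplacian, and Riemann tensor of the slices.
Then
\begin{equation}\label{eq.DT}
D_T T = \nabla \log n , \qquad D_X T = -k(X, \cdot)^\sharp , \qquad D_X Y = \nabla_X Y - k(X, Y) T .
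\end{equation}

All pointwise norms are taken with respect to the Riemannian metric
\[
h_{\alpha\beta} = g_{\alpha\beta} + 2 T_\alpha T_\beta .
\]
A $g$-orthonormal frame with $e_0 = T$ is also $h$-orthonormal, so $|A * B| \leq C |A| |B|$.

We say that $(\mathbf{CMC})_{t, t_0, t_1}$ holds if $t$ is a time function with range $(t_0, t_1)$, where $t_0 < t_1 < 0$, the slices are compact, and $\tr k = t$.
In this case, the flow of $nT$ gives an identification
\begin{equation}\label{eq.product}
M = (t_0, t_1) \times \Sigma , \qquad g = -n^2 dt^2 + \gamma , \qquad \partial_t = nT .
\end{equation}

\subsection{The Main Theorem}

The following is the main theorem of \cite{shao}.

\begin{theorem}\label{thm.main}
Let $(M, g, \Phi)$ be an E-S or E-M spacetime satisfying $(\mathbf{CMC})_{t, t_0, t_1}$, and assume that
\begin{equation}\label{eq.bdc}
\| k \|_{L^\infty(M)} + \| \nabla \log n \|_{L^\infty(M)} + \| \F \|_{L^\infty(M)} \leq C_0 .
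\end{equation}
Then there are $\epsilon \in (0, |t_1|)$, a spacetime $(M_\star, g_\star, \Phi_\star)$ of the same kind satisfying $(\mathbf{CMC})_{t_\star, t_0, t_1 + \epsilon}$, and an isometric imbedding $\mathfrak{i} : M \to M_\star$ such that
\[
\mathfrak{i}(M) = \{ t_0 < t_\star < t_1 \} , \qquad t_\star \circ \mathfrak{i} = t , \qquad \mathfrak{i}^* \Phi_\star = \Phi .
\]
\end{theorem}

\subsection{The Cauchy Problem}

The \emph{data} induced on a spacelike hypersurface are
\[
u = (\gamma, k, \phi, \psi) \qquad \text{or} \qquad u = (\gamma, k, E, H) ,
\]
where $\psi = T\phi$, $E = F(T, \cdot)$, and $H = {\star F}(T, \cdot)$.
They determine all components of $\F$, $\ric$, and $Q$ along the hypersurface.
They satisfy the \emph{constraints}
\[
\operatorname{Scal}(\gamma) - |k|^2 + (\tr k)^2 = 2 Q(T, T) , \qquad \nabla^j k_{ij} - \nabla_i \tr k = -Q_{\alpha i} T^\alpha ,
\]
together with $\nabla^i E_i = \nabla^i H_i = 0$ in the E-M case.

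The only existence theorem for the Einstein equations that we need is the classical qualitative one of Choquet-Bruhat \cite{cb52}.
See \cite[Ch.~14]{ring} for the scalar field and \cite[Ch.~VI]{cb} for the Maxwell field.

\begin{theorem}\label{thm.cb}
Smooth data on a closed, connected, oriented $3$-manifold $\Sigma$ which satisfy the constraints are induced by an imbedding of $\Sigma$ as a spacelike hypersurface in some smooth E-S or E-M spacetime, respectively.
\end{theorem}

We also recall the standard $1+3$ equations.
In the form \eqref{eq.product},
\begin{align*}
\partial_t \gamma_{ij} &= -2 n k_{ij} , \\
\partial_t k_{ij} &= -\nabla_i \nabla_j n + n \left( \ric(\gamma)_{ij} - \ric_{ij} + (\tr k) k_{ij} - 2 k_{il} k^l{}_j \right) .
\end{align*}
The matter fields satisfy, respectively,
\begin{align*}
\partial_t \phi &= n \psi , & \partial_t \psi &= \nabla^i (n \nabla_i \phi) + n (\tr k) \psi , \\
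\partial_t (\star_\gamma H) &= \pm d(nE) , & \partial_t (\star_\gamma E) &= \mp d(nH) ,
\end{align*}
where $d$ and $\star_\gamma$ act on $\Sigma$, and the signs depend on the orientation convention.
We abbreviate this system as
\begin{equation}\label{eq.evol}
\partial_t u = \PP(u, n) .
\end{equation}
In coordinates on $\Sigma$, the right-hand side is a smooth function of $u$, $n$, and their spatial derivatives of order at most two, defined whenever $\gamma$ is positive definite.

If a spacelike hypersurface moves with velocity $fT$, then the first variation of $\tr k$ is $Lf$, where
\[
L = -\Delta + q , \qquad q = |k|^2 + \ric(T, T) .
\]
Here $\ric(T, T)$ equals $\psi^2$ or $\frac12 (|E|^2 + |H|^2)$, so $L$ depends only on $u$.
For a foliation with $\tr k = t$, we obtain
\begin{equation}\label{eq.lapse}
Ln = 1 , \qquad q \geq t^2 / 3 .
\end{equation}
When $q > 0$ on the closed manifold $\Sigma$, the maximum principle and Schauder theory show that $L : C^{j+2, 1/2}(\Sigma) \to C^{j, 1/2}(\Sigma)$ is an isomorphism for each $j \geq 0$.

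\subsection{Outline of the Proof of Theorem \ref{thm.main}}

From now on, assume the hypotheses of Theorem \ref{thm.main}.
Fix $\tau_0 \in (t_0, t_1)$, let $\tau$ range over $[\tau_0, t_1)$, and set
\[
M_\tau = [\tau_0, \tau] \times \Sigma , \qquad M_+ = [\tau_0, t_1) \times \Sigma .
\]
Each $M_\tau$ is compact, so all integrals over it are finite.
We write $A \lesssim B$ if $A \leq CB$ with $C$ \emph{independent of $\tau$}.
The constant may depend on $C_0$, $\tau_0$, $t_1$, the number of derivatives involved, and the values on $\Sigma_{\tau_0}$ of the fields under discussion and their derivatives.
Pointwise bounds are understood on $M_+$.

Section \ref{sec.apriori} contains the basic inequalities, including the $L^4$-estimate.
In Section \ref{sec.higher}, we use these to bound all covariant derivatives of $R$ and $\F$.
We then show that the data $u(\tau)$ converge smoothly as $\tau \nearrow t_1$, and we apply Theorem \ref{thm.cb} to the limit.

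\section{A Priori Estimates}\label{sec.apriori}

\subsection{Regularity of the Time Foliation}

\begin{proposition}\label{prop.basic}
We have
\begin{equation}\label{eq.basic}
|DT| + |Dh| + |\ric| + n + n^{-1} \lesssim 1 , \qquad \gamma(\tau_0) \lesssim \gamma(\tau) \lesssim \gamma(\tau_0) .
\end{equation}
\end{proposition}

\begin{proof}
The first three bounds follow from \eqref{eq.DT}, \eqref{eq.bdc}, and $\ric = \F * \F$.
Evaluating \eqref{eq.lapse} at the extrema of $n$ on a slice gives $(\max q)^{-1} \leq n \leq (\min q)^{-1}$, and we know that $t_1^2 / 3 \leq q \lesssim 1$.
Finally, for a fixed nonzero vector $X$ tangent to $\Sigma$, we have $|\partial_t \log \gamma(X, X)| \leq 2 n |k| \lesssim 1$.
\end{proof}

The volume form of $g$ is $n \, dt \, d\mu_\gamma$.
Hence $M_+$ has finite volume, and for $f \geq 0$ the integral $\int_{M_\tau} f$ is comparable to $\int_{\tau_0}^\tau (\int_{\Sigma_s} f) \, ds$.

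For a $C^1$ vector field $X$, the divergence theorem reads
\begin{equation}\label{eq.div}
\int_{M_\tau} D_\alpha X^\alpha = \int_{\Sigma_{\tau_0}} g(X, T) - \int_{\Sigma_\tau} g(X, T) .
\end{equation}
Taking $X = fT$, where $f \geq 0$ is $C^1$, we obtain
\begin{equation}\label{eq.trace}
\int_{\Sigma_\tau} f \lesssim \int_{\Sigma_{\tau_0}} f + \int_{M_\tau} ( |Df| + f ) .
\end{equation}
Moreover, since $Dh$ is bounded, every tensor field $U$ satisfies
\begin{equation}\label{eq.kato}
\big| D |U|^2 \big| \lesssim |U| |DU| + |U|^2 .
\end{equation}

\subsection{Sobolev Inequalities}

\begin{proposition}\label{prop.sob}
For every tensor field $U$ on $M$,
\begin{align}
\label{eq.sob4} \| U \|_{L^4(\Sigma_\tau)} &\lesssim \| DU \|_{L^2(\Sigma_\tau)} + \| U \|_{L^2(\Sigma_\tau)} , \\
\label{eq.sobinf} \| U \|_{L^\infty(\Sigma_\tau)} &\lesssim \| DU \|_{L^4(\Sigma_\tau)} + \| U \|_{L^4(\Sigma_\tau)} .
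\end{align}
\end{proposition}

\begin{proof}
The scalar imbeddings $W^{1,2} \subset L^4$ and $W^{1,4} \subset L^\infty$ hold on $(\Sigma, \gamma(\tau_0))$.
These norms involve no derivatives of the metric, so by \eqref{eq.basic} the imbeddings hold uniformly for $\gamma(\tau)$.
Apply them to $(|U|^2 + \delta)^{1/2}$, use \eqref{eq.kato}, and let $\delta \searrow 0$.
\end{proof}

\subsection{Global Energy Estimates}

\begin{lemma}\label{lem.energy}
For every tensor field $U$ on $M$,
\[
\int_{\Sigma_\tau} \left( |DU|^2 + |U|^2 \right) \lesssim 1 + \int_{M_\tau} \left( |DU|^2 + |U|^2 + |\Box U|^2 + |R|^2 |U|^2 \right) .
\]
\end{lemma}

\begin{proof}
Let $\langle \cdot, \cdot \rangle$ denote contraction of the indices of $U$ by $h$, and put
\[
P_{\alpha\beta} = \langle D_\alpha U, D_\beta U \rangle - \tfrac12 g_{\alpha\beta} g^{\mu\nu} \langle D_\mu U, D_\nu U \rangle .
\]
Then $P(T, T) = \frac12 |DU|^2$, $|P| \lesssim |DU|^2$, and
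\[
D^\alpha P_{\alpha\beta} = \langle \Box U, D_\beta U \rangle + \langle D^\alpha U, (D_\alpha D_\beta - D_\beta D_\alpha) U \rangle + O( |Dh| |DU|^2 ) .
\]
By \eqref{eq.basic}, the vector field $X^\alpha = P^{\alpha\beta} T_\beta$ therefore satisfies
\[
|D_\alpha X^\alpha| \lesssim |DU|^2 + |\Box U|^2 + |R|^2 |U|^2 .
\]
The bound for $DU$ follows from \eqref{eq.div}.
The bound for $U$ follows from \eqref{eq.trace} with $f = |U|^2$, together with \eqref{eq.kato}.
\end{proof}

\subsection{The Spacetime $L^4$-Estimate}

We now come to the main step.
The first lemma is a version of \eqref{eq.gn} on a slab.
It requires no derivatives other than those of the particular combination $B$ being estimated.

\begin{lemma}\label{lem.interp}
Let $W$ be a covariant tensor field with $|W| \lesssim 1$.
Let $B$ be either $DW$ or the antisymmetric part of $DW$ in its first two indices.
Then
\[
\int_{M_\tau} |B|^4 \lesssim 1 + \int_{M_\tau} |DB|^2 .
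\]
\end{lemma}

\begin{proof}
Let $\tilde{B}$ be $B$ with all of its indices raised by $h$, so that $|\tilde{B}| = |B|$ and $|D \tilde{B}| \lesssim |DB| + |B|$.
In either case, $B$ is an $h$-orthogonal projection of $DW$.
Hence $|B|^2 = \tilde{B}^{\alpha I} D_\alpha W_I$, where $I$ stands for the indices of $W$.
The vector field $X^\alpha = |B|^2 \tilde{B}^{\alpha I} W_I$ thus satisfies
\[
D_\alpha X^\alpha = |B|^4 + W_I \, D_\alpha \big( |B|^2 \tilde{B}^{\alpha I} \big) , \qquad |X| \lesssim |B|^3 .
\]
By \eqref{eq.div} and \eqref{eq.kato},
\[
\int_{M_\tau} |B|^4 \lesssim 1 + \int_{\Sigma_\tau} |B|^3 + \int_{M_\tau} \left( |B|^2 |DB| + |B|^3 \right) .
\]
The function $f = |B|^3$ is $C^1$, with $|Df| \lesssim |B|^2 |DB| + |B|^3$.
So \eqref{eq.trace} bounds the integral over $\Sigma_\tau$ by the other two terms on the right.
By Young's inequality, for any $\delta > 0$,
\begin{align*}
\int_{M_\tau} |B|^4 &\lesssim 1 + \int_{M_\tau} \left( |B|^2 |DB| + |B|^3 \right) \\
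&\leq 1 + \delta \int_{M_\tau} |B|^4 + C_\delta \int_{M_\tau} \left( |DB|^2 + 1 \right) .
\end{align*}
Choose $\delta$ small, and recall that $M_+$ has finite volume.
\end{proof}

The second lemma is algebraic, and it depends on the dimension being $1+3$.

\begin{lemma}\label{lem.alg}
At every point, $|R| \lesssim |R(\cdot, \cdot, \cdot, T)| + |\ric|$.
\end{lemma}

\begin{proof}
Take an orthonormal frame with $e_0 = T$.
By the symmetries of $R$, any component with an index $0$ is, up to sign, a component of $R(\cdot, \cdot, \cdot, T)$.
The remaining components $R_{ijlm}$ form an algebraic curvature tensor in three dimensions.
Such a tensor is a universal linear function of its contraction, which here is
\[
\sum_{i=1}^3 R_{ijim} = \ric_{jm} + R_{0j0m} . \qedhere
\]
\end{proof}

\begin{proposition}\label{prop.l4}
We have
\[
\int_{M_\tau} \left( |R|^4 + |D\F|^4 \right) \lesssim 1 + \int_{M_\tau} \left( |DR|^2 + |R|^2 + |D^2 \F|^2 \right) .
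\]
\end{proposition}

\begin{proof}
For $D\F$, apply Lemma \ref{lem.interp} with $W = \F$ and $B = D\F$.
For $R$, apply it with
\[
W_{\beta\gamma} = D_\beta T_\gamma , \qquad B_{\alpha\beta\gamma} = \tfrac12 ( D_\alpha W_{\beta\gamma} - D_\beta W_{\alpha\gamma} ) = \tfrac12 R_{\alpha\beta\gamma\delta} T^\delta .
\]
Since $DT$ is bounded, we have $|W| \lesssim 1$ and $|DB| \lesssim |DR| + |R|$.
Since $\ric$ is bounded, Lemma \ref{lem.alg} gives $|R|^4 \lesssim |B|^4 + 1$.
\end{proof}

\section{Higher-Order Energy Estimates}\label{sec.higher}

\subsection{Covariant Wave Relations}

Take the divergence of $d\F = 0$ and commute derivatives.
Since $\F$ is divergence-free, we obtain
\begin{equation}\label{eq.waveF}
\Box \F = R * \F .
\end{equation}
Similarly, apply $D^\mu$ to the Bianchi identity $D_{[\mu} R_{\alpha\beta]\gamma\delta} = 0$, commute derivatives, and use $D^\mu R_{\mu\beta\gamma\delta} = D_\gamma \ric_{\beta\delta} - D_\delta \ric_{\beta\gamma}$.
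Since $\ric = \F * \F$, this gives
\begin{equation}\label{eq.waveR}
\Box R = R * R + D\F * D\F + \F * D^2 \F .
\end{equation}
No finer structure of these equations will be needed.

Define
\[
w_0 = |\F| , \qquad w_j = |D^{j-1} R| + |D^j \F| \quad (j \geq 1) .
\]
By \eqref{eq.comm}, \eqref{eq.waveF}, and \eqref{eq.waveR}, if $j \geq 1$ and $U$ is either $D^{j-1} R$ or $D^j \F$, then
\begin{equation}\label{eq.wavej}
|\Box U| + |R| |U| \lesssim \sum_{a + b = j + 1} w_a w_b , \qquad a, b \geq 0 .
\end{equation}

\subsection{The Uniform Bounds}

For $m \geq 2$, define
\[
\E^m(\tau) = \sum_{j=1}^m \int_{\Sigma_\tau} w_j^2 .
\]

\begin{proposition}\label{prop.energy}
For every $m \geq 2$, we have $\E^m(\tau) \lesssim 1$.
Consequently,
\[
|D^j R| + |D^j \F| \lesssim 1 \qquad \text{for every } j \geq 0 .
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem.energy} to $D^{j-1} R$ and $D^j \F$ for $1 \leq j \leq m - 1$, and use \eqref{eq.wavej}.
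As $w_0 \lesssim 1$, the terms containing $w_0$ are bounded by the energy.
Therefore
\begin{equation}\label{eq.energy}
\E^m(\tau) \lesssim 1 + \int_{\tau_0}^\tau \E^m(s) \, ds + \sum_{\substack{1 \leq a \leq b \\ a + b \leq m}} \int_{M_\tau} w_a^2 w_b^2 .
\end{equation}

If $m = 2$, the sum consists of the single term $\int_{M_\tau} w_1^4$.
By Proposition \ref{prop.l4}, this is $\lesssim 1 + \int_{\tau_0}^\tau \E^2(s) \, ds$.
Gr\"onwall's inequality now gives $\E^2 \lesssim 1$.

Next, let $m \geq 3$, and assume $\E^{m-1} \lesssim 1$.
Each term of the sum has $a + 1 \leq m - 1$ and $b + 1 \leq m$.
By \eqref{eq.sob4},
\[
\int_{\Sigma_s} w_a^2 w_b^2 \leq \| w_a \|_{L^4(\Sigma_s)}^2 \| w_b \|_{L^4(\Sigma_s)}^2 \lesssim \E^{m-1}(s) \, \E^m(s) \lesssim \E^m(s) .
\]
Thus \eqref{eq.energy} and Gr\"onwall's inequality give $\E^m \lesssim 1$.

The pointwise bounds follow from Proposition \ref{prop.sob}.
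\end{proof}

\begin{remark}
In the E-M case, the terms of \eqref{eq.wavej} containing $w_0$ are the first-order terms which call for a generalized parametrix in \cite{shao}.
Here they need no special treatment.
\end{remark}

\subsection{Elliptic Estimates}

Next, we pass from spacetime quantities to the data on the slices.

\begin{proposition}\label{prop.ell}
For every $j \geq 0$, we have $|\nabla^j u| + |\nabla^j n| \lesssim 1$.
\end{proposition}

\begin{proof}
By a \emph{component}, we mean a tensor on the slices obtained from some $D^i R$, $D^i \F$, or (in the E-M case) $D^i {\star F}$ by inserting $T$ into some of the slots, possibly none, and restricting the others to the slice.
Each component is bounded, by Proposition \ref{prop.energy} and because $\star$ is parallel.

Let $\OO_j$ be the set of linear combinations of contracted tensor products whose factors are components or have the form $\nabla^i k$ or $\nabla^i n$, with $i \geq 0$, and in which the orders $i$ add up to at most $j$.
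Constants are included.
By \eqref{eq.DT}, if $S$ is a component, then $\nabla S$ is a component plus terms $k * S'$, with $S'$ a component.
Hence $\nabla S \in \OO_0$, and $\nabla$ maps $\OO_j$ into $\OO_{j+1}$.

The Gauss equation gives $\RR \in \OO_0$, and \eqref{eq.lapse} gives $\Delta n \in \OO_0$.
The Codazzi equation states that $S_{ijl} = \nabla_i k_{jl} - \nabla_j k_{il}$ is, up to sign, a component.
Since $\tr k$ is constant on each slice, $\nabla^i k_{il} = S_{il}{}^i$.
Commuting derivatives, we obtain Simons' identity
\[
\Delta k_{jl} = \nabla^i S_{ijl} + \nabla_j S_{il}{}^i + (\RR * k)_{jl} \in \OO_0 .
\]
Write $v = (k, n)$.
By the Riemannian version of \eqref{eq.comm}, both entries of $\Delta \nabla^j v$ belong to $\OO_j$, for every $j$.

We now bound $\nabla^j v$ by induction, the case $j = 0$ being known.
Let $j \geq 1$, and suppose that $\nabla^i v$ is bounded for $i < j$.
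Then each element of $\OO_{j-1}$ is bounded, and each element of $\OO_j$ is $\lesssim 1 + |\nabla^j v|$.
Hence, with $C$ independent of $\tau$,
\[
\tfrac12 \Delta |\nabla^j v|^2 \geq -C \left( 1 + |\nabla^j v|^2 \right) , \qquad \tfrac12 \Delta |\nabla^{j-1} v|^2 \geq |\nabla^j v|^2 - C .
\]
The function $f = |\nabla^j v|^2 + (C + 1) |\nabla^{j-1} v|^2$ therefore satisfies
\[
\tfrac12 \Delta f \geq |\nabla^j v|^2 - C (C + 2) .
\]
At a maximum point of $f$ on $\Sigma_\tau$, we get $|\nabla^j v|^2 \leq C (C + 2)$.
So $\max f \lesssim 1$, which completes the induction.

It follows that each element of each $\OO_j$ is bounded.
This covers all derivatives of the components $\nabla \phi$, $\psi$, $E$, and $H$.
Lastly, $\nabla \gamma = 0$, and $\phi$ is bounded because $\partial_t \phi = n \psi$.
\end{proof}

\begin{proposition}\label{prop.limit}
As $\tau \nearrow t_1$, the data $u(\tau)$ converge in $C^\infty(\Sigma)$ to data $u_1$, whose metric is positive definite.
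The limit satisfies the constraints and $\tr k = t_1$.
\end{proposition}

\begin{proof}
Call a time-dependent tensor field on $\Sigma$ \emph{regular} if it and each of its $\nabla$-derivatives are bounded on $M_+$.
Contracted products of regular fields are regular.
Let $\mathring{\nabla}$ be the connection of $\gamma(\tau_0)$, and let $A$ be the tensor $\nabla - \mathring{\nabla}$.
Its time derivative
\[
\dot{A}^l_{ij} = -\nabla_i (n k_j{}^l) - \nabla_j (n k_i{}^l) + \nabla^l (n k_{ij})
\]
is regular by Proposition \ref{prop.ell}.
From $\partial_t \nabla W = \nabla \partial_t W + \dot{A} * W$, we obtain
\[
\partial_t \nabla^j A = \nabla^j \dot{A} + \sum_{a + b = j - 1} \nabla^a \dot{A} * \nabla^b A .
\]
Integrate in time, using the norm of $\gamma(\tau_0)$, which is uniformly equivalent to that of $\gamma(\tau)$.
By induction on $j$, we find that $A$ is regular.

Since $\mathring{\nabla} W = \nabla W + A * W$, the operator $\mathring{\nabla}$ preserves regularity.
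Thus $u(\tau)$ and $n(\tau)$ are bounded in $C^j(\Sigma)$ for every $j$.
By \eqref{eq.evol} and \eqref{eq.basic}, so is $\partial_t u(\tau)$.
Hence $u(\tau)$ converges in every $C^j(\Sigma)$.
The limiting metric is positive definite by \eqref{eq.basic}, and the equations pass to the limit.
\end{proof}

\subsection{Completion of the Proof}

We construct a CMC foliated solution from $u_1$ and attach it to $M$.

\medskip
\noindent {\it Step 1: A foliation near the limiting slice.}
By Theorem \ref{thm.cb}, the data $u_1$ are induced on a hypersurface $\Sigma$ in a solution $(M', g', \Phi')$.
For small $z \in C^{2, 1/2}(\Sigma)$, let $\MM(z) \in C^{0, 1/2}(\Sigma)$ be the mean curvature of the spacelike graph $x \mapsto \exp_x (z(x) T)$.
Then $\MM$ is a quasilinear elliptic operator with smooth coefficients, $\MM(0) = t_1$, and $d\MM(0) = L$.
Since $q \geq t_1^2 / 3 > 0$, the operator $L$ is invertible.
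The inverse function theorem yields a curve $z_s$, defined for $s$ near $t_1$, such that
\[
\MM(z_s) = s , \qquad z_{t_1} = 0 , \qquad \partial_s z_s |_{s = t_1} = L^{-1} 1 ,
\]
and such that $d\MM(z_s)$ is invertible.

By elliptic regularity, each $z_s$ is smooth, and $d\MM(z_s)$ is also invertible from $C^{j+2, 1/2}$ to $C^{j, 1/2}$ for every $j$.
The inverse function theorem in these spaces, together with local uniqueness, shows that $z_s(x)$ is smooth in $(s, x)$.
Moreover, $L^{-1} 1 > 0$ by the maximum principle.

Thus, for some $\epsilon \in (0, |t_1|)$, the graphs with $|s - t_1| < \epsilon$ foliate a neighborhood of $\Sigma$, with $s$ increasing to the future.
Take $s$ as the time $t$ on this neighborhood.
As the leaves are compact, the flow of $nT$ identifies it with $(t_1 - \epsilon, t_1 + \epsilon) \times \Sigma$, as in \eqref{eq.product}.
The resulting data $u'(t)$ and lapse $n'(t)$ satisfy \eqref{eq.evol} and \eqref{eq.lapse}, and $u'(t_1) = u_1$.

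\medskip
\noindent {\it Step 2: Smoothness across $t_1$.}
Extend $(u, n)$ to $J = (t_0, t_1 + \epsilon)$ by setting it equal to $(u', n')$ for $t \geq t_1$.
Say that a time-dependent field is \emph{of class $m$} if it is a $C^m$ map from $J$ into $C^{j, 1/2}(\Sigma)$ for every $j$.
By Proposition \ref{prop.limit}, $u$ is of class $0$.

Suppose that $u$ is of class $m$.
We have $n = L^{-1} 1$ at every time in $J$, and inversion of bounded operators is a smooth map.
So $n$ is of class $m$, and hence so is $\PP(u, n)$.
Since $u$ is continuous and \eqref{eq.evol} holds for $t \neq t_1$,
\[
u(t) = u_1 + \int_{t_1}^t \PP(u, n)(s) \, ds , \qquad t \in J .
\]
Therefore $u$ is of class $m + 1$.
By induction, $u$ and $n$ are smooth on $J \times \Sigma$.

\medskip
\noindent {\it Step 3: The extension.}
Let $M_\star = J \times \Sigma$ and $g_\star = -n^2 dt^2 + \gamma$, and let $t_\star$ be the projection to $J$.
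Let $\Phi_\star$ be $\phi$ in the E-S case, and the $2$-form with electric and magnetic parts $E$ and $H$ in the E-M case.
These fields are smooth.
They agree with $(g, \Phi)$ for $t < t_1$ and with $(g', \Phi')$ for $t > t_1$.
By continuity, the field equations and the condition $\tr k = t_\star$ hold on all of $M_\star$.

It remains to check that the slices are Cauchy hypersurfaces.
Any causal curve can be written as $t \mapsto (t, x(t))$, with $|\dot{x}|_\gamma \leq n$.
If its parameter interval has an endpoint in the interior of $J$, then $x$ is Lipschitz near that endpoint.
It then has a limit in the compact manifold $\Sigma$, so the curve is extendible.
Consequently, each inextendible causal curve meets each slice exactly once.

Thus $(\mathbf{CMC})_{t_\star, t_0, t_1 + \epsilon}$ holds, and the inclusion $\mathfrak{i}$ of $M = (t_0, t_1) \times \Sigma$ into $M_\star$ has the required properties.
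This proves Theorem \ref{thm.main}. \qed

\end{document}
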